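\documentclass[11pt]{article}

\title{The second term in the size of isometric embeddings into $\ell_4$,
four-wise independent sample spaces and orthogonal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Inf}{\mathrm{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
An isometric embedding of $\ell_2^n$ into $\ell_4^N$ requires $N\geq n(n+1)/2$.
When $n$ is a power of $4$, Kerdock codes give an embedding which exceeds this
bound by $n/2$. We prove that an excess linear in $n$ is necessary for all large
$n$ which are not close to an odd square. This determines the order of the second
term for powers of $4$. The same holds for sample spaces of four-wise independent
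random signs. For binary orthogonal arrays of strength $4$ with $n-1$ factors we
show that Rao's bound is exceeded by at least $n/6-1$ for every large $n$, while
Kerdock codes exceed it by $n/2-1$.
\end{abstract}

\section{Introduction}

Reznick \cite{Rez}, Lyubich and Vaserstein \cite{LV} and K\"onig \cite{Kon}
investigated the least $N=N(n)$ for which the real space $\ell_2^n$ embeds linearly
and isometrically into $\ell_4^N$. Equivalently, $N(n)$ is the least number of real
linear forms whose fourth powers add up to $(y_1^2+\dots+y_n^2)^2$, and $2N(n)$ is
the least size of an antipodal cubature formula of degree $5$ on $S^{n-1}$ with
positive weights. One has
$$N(n)\geq \frac{n(n+1)}{2},$$
with equality exactly when $\R^n$ contains a tight spherical $5$-design \cite{DGS}.
For $n>3$ this forces $n+2$ to be an odd square. It happens for $n=7$ and $n=23$,
and infinitely many other candidates are excluded in \cite{BMV}. For $n=4^a$ the
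line systems attached to Kerdock codes \cite{CS,CCKS} give $N(n)\leq n(n+2)/2$,
see \cite{Kon}. So in these dimensions the excess $N(n)-n(n+1)/2$ lies between $1$
and $n/2$. As far as we know, it was open even whether it is unbounded. Over
$\mathbb{C}$ one additional form is enough in most cases \cite{Fla}.

We determine the order of the excess. For each $\delta>0$ there is $c>0$ such that
$$N(n)\geq \frac{n(n+1)}{2}+cn$$
for all large $n$ at distance at least $n^\delta$ from the odd squares
(Theorem \ref{main}). In particular the excess is $\Theta(n)$ for $n=4^a$.
The condition on $n$ cannot be dropped without proving that tight $5$-designs
exist in only finitely many dimensions.

There is a parallel problem on the cube. A binary orthogonal array of strength $4$
with $n-1$ factors has at least $\binom n2+1$ rows \cite{Rao}. The same bound holds
for the support of any distribution of $n-1$ four-wise independent uniform signs
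\cite{ABI}. Kerdock codes give arrays with $\binom n2+n/2$ rows. Theorem \ref{main}
also gives the bound $\binom n2+cn$ for arbitrary distributions. For orthogonal
arrays we obtain $\binom n2+n/6$ for all large $n$, with no exceptions
(Theorem \ref{array}). We do not reach the constant $1/2$, so we do not decide
whether the Kerdock constructions are exactly minimal.

The closest earlier work known to us is that of Glazyrin and Nozaki \cite{GN}, who
study spherical designs just above the tight size and bound their inner products.
Our main step, Proposition \ref{odd}, is an approximate form of Neumann's theorem
\cite{LS} that more than $2n$ equiangular lines in $\R^n$ have cosine $1/k$ with
$k$ an odd integer. Its proof is a counting argument of the kind used in coin
weighing \cite{ER}. A signed sum of $Cn$ random vectors of the configuration carries
only $O(n\log n)$ bits. If the inner products are nearly, but not exactly,
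odd multiples of a fixed number, then the small errors reveal more information
about the summands than this.

\section{Formulas of degree four and Kerdock codes}
\label{formulas}

In this section we bring both problems to a common form and recall the upper bounds.

Let $\beta$ be $\sqrt{n+2}$ or $\sqrt n$, and put
$$K(x,y)=\frac n2\left(\beta^2(x,y)^2-1\right),\qquad M=\frac{n(\beta^2-1)}2 .$$
By a {\em formula} we mean unit vectors $x_1,\dots,x_N\in\R^n$ with weights $w_i>0$
such that the matrix $E=(\sqrt{w_iw_j}\,K(x_i,x_j))$ is an orthogonal projection of
rank $M$. Its {\em excess} is $r=N-M$.

An isometric embedding into $\ell_4^N$ with no zero coordinate gives a formula with
$\beta^2=n+2$ and $M=n(n+1)/2$. Indeed, after normalization it is an identity
$\sum_i w_i(x_i,y)^4=\int (x,y)^4\,d\sigma(x)$, where $\sigma$ is the invariant
probability measure on the sphere. Fourth powers span the quartic forms, so the
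weighted sum integrates all of them. Let $f_1,\dots,f_M$ be an orthonormal basis of
the quadratic forms. Then the matrix $F=(\sqrt{w_i}f_k(x_i))$ has orthonormal
columns. For a quadratic form $A$ and a unit vector $y$ we have
$$\int (x,y)^2A(x)\,d\sigma=\frac{2A(y)+{\rm tr}\,A}{n(n+2)},\qquad
\int A\,d\sigma=\frac{{\rm tr}\,A}{n}.$$
Hence $\sum_kf_k(x)f_k(y)=K(x,y)$, and $E=FF^T$.

Four-wise independent uniform signs $\xi_1,\dots,\xi_{n-1}$ on a sample space of
size $N$ give a formula with $\beta^2=n$ and $M=\binom n2$. Here we put $\xi_0=1$
and $x=(\xi_0,\dots,\xi_{n-1})/\sqrt n$, take the probabilities as weights, and use
the orthonormal functions $\xi_k\xi_l$, $k<l$, in place of the $f_k$. An orthogonal
array of strength $4$ is the case $w_i=1/N$, with repeated rows allowed.

For $n=4^a$ there are $n/2+1$ orthonormal bases of $\R^n$ with all inner products
between different bases equal to $\pm1/\sqrt n$ \cite{CS,CCKS}. Give their vectors
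equal weights, and let $B$ be the $(0,1)$-matrix of the relation of lying in the
same basis. For $\beta^2=n+2$ we get $E=I-B/n+{\bf 1}{\bf 1}^T/N$. For $\beta^2=n$
we use one basis as the coordinate system and keep the other $n/2$ bases, which gives
$E=I-B/n$. In both cases $E$ is a projection of trace $M$, so $F^TF=I$. Thus we
obtain an embedding and an orthogonal array, each with excess $n/2$.

\begin{lemma}
\label{defect}
For a formula of excess $r$ there are vectors $v_1,\dots,v_N\in\R^r$ such that
\begin{equation}
\label{basic}
\beta^2(x_i,x_j)^2=1-(v_i,v_j)\qquad (i\neq j),
\end{equation}
$\sum_iw_iv_iv_i^T=\frac2n I$ and $w_i|v_i|^2=\frac2n(1-w_iM)$.
\end{lemma}

{\em Proof}. The projection $I-E$ has rank $r$, so it is the Gram matrix of vectors
$u_i\in\R^r$ with $\sum_i u_iu_i^T=I$. Put $v_i=\sqrt{2/(nw_i)}\,u_i$.
$\Box$

\section{Random signed sums and entropy}
\label{sums}

In this section we set up the counting argument. Let unit vectors $x_i\in\R^n$ and
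vectors $v_i$ with $|v_i|<1$ satisfy (\ref{basic}), where $n\leq\beta^2\leq n+2$.
Write $t_{ij}=(v_i,v_j)$ and $g_{ij}=\beta(x_i,x_j)$. Let $k$ be an odd integer
nearest to $\beta$. We put $\Delta_{ii}=k-\beta$ and
\begin{equation}
\label{delta}
\Delta_{ij}={\rm sign}(g_{ij})-g_{ij}=\frac{g_{ij}t_{ij}}{|g_{ij}|(1+|g_{ij}|)}
\qquad(i\neq j).
\end{equation}
Then $g_{ij}+\Delta_{ij}$ is always an odd integer. Moreover $|\Delta_{ii}|\leq1$,
and $|\Delta_{ij}|\leq|t_{ij}|$ for $i\neq j$.

Fix a set $\Omega$ of indices. Choose $i_1,i_2,\ldots\in\Omega$ and
$\varepsilon_1,\varepsilon_2,\ldots\in\{\pm1\}$ uniformly and independently.
With $e(s)=\exp(\pi\sqrt{-1}\,s)$ we define
$$S_L=\sum_{l=1}^L\varepsilon_lx_{i_l},\qquad
\psi_j^L=(-1)^Le(-\beta(S_L,x_j))=\prod_{l=1}^Le(\varepsilon_l\Delta_{i_lj}).$$
The first expression shows that $\psi_j^L$ depends only on $S_L$. The second gives
\begin{equation}
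\label{variance}
\E|\psi_j^L-1|^2\leq\frac{\pi^2L}{|\Omega|}\sum_{i\in\Omega}\Delta_{ij}^2 .
\end{equation}

We write $H$ for entropy and $\Inf$ for mutual information. Let $S$ be a function
of $S_L$, and consider an event defined in terms of $S$ and an index $i$. Suppose
that it has probability $p$ for $i=i_L$, and probability at most $q$ for an
independent uniform $i\in\Omega$. Then the data processing inequality \cite{CT} gives
\begin{equation}
\label{test}
\Inf(i_L;S)\geq p\log(1/q)-\log2 .
\end{equation}

\begin{lemma}
\label{entropy}
Let $\eta>0$, let $n$ be large in terms of $\eta$, and let
$L=\lceil20n/\eta\rceil$. Let $h\geq1/n$, and put
$Z_i^\ell=\sum_jb_{ij}(\psi_j^\ell-1)$ for $i\in\Omega$, where
$\sum_j|b_{ij}|\leq n$. Then the following conditions cannot both hold.

a) $|\Omega|^{-1}\sum_{i\in\Omega}\E|Z_i^\ell|^2\leq n^{-\eta}h^2$ for $\ell=L-1$
and $\ell=L$.

b) $|Z_{i_L}^L-Z_{i_L}^{L-1}|\geq4h$ with probability at least $1/2$.
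\end{lemma}

{\em Proof}. Suppose that both hold. Round $S_L$ to a nearest point $S$ of
$n^{-4}\mathbb{Z}^n$. Since $|S_L|\leq L$, we have $H(S)\leq6n\log n$. As a function
of $S_L$, each $Z_i^L$ has Lipschitz constant at most $\pi\beta n$. So rounding
changes it by less than $h$.

Consider the event $|Z_i^L(S)|\geq2h$. For an independent $i$ its probability is at
most $n^{-\eta}$, by a). Since $i_L$ is independent of $S_{L-1}$, conditions a) and
b) show that for $i=i_L$ its probability is at least $1/2-n^{-\eta}$. The indices
$i_1,\dots,i_L$ are independent and enter $S$ symmetrically. Hence (\ref{test}) gives
$$H(S)\geq\sum_{l=1}^L\Inf(i_l;S)\geq(10-o(1))\,n\log n,$$
a contradiction.
$\Box$

\section{Nearly equiangular lines and the linear lower bound}
\label{lines}

In this section we prove the bound for arbitrary positive weights.

\begin{theorem}
\label{main}
For every $\delta>0$ there are $c>0$ and $n_0$ with the following property.
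Let $n\geq n_0$, and suppose that $|n-k^2|\geq n^\delta$ for all odd $k$. Then

a) $N(n)\geq n(n+1)/2+cn$;

b) every sample space carrying $n-1$ four-wise independent uniform signs has at
least $\binom n2+cn$ points.

In particular, for $n=4^a$ the least excess in both problems is $\Theta(n)$.
\end{theorem}

We deduce it from a statement about lines whose angles are nearly equal.

\begin{proposition}
\label{odd}
For every $\delta\in(0,1/8)$ there is $\theta>0$ such that the following holds for
large $n$. Let $n\leq\beta^2\leq n+2$ and $n^2/5\leq m\leq n^2$. Let unit vectors
$x_1,\dots,x_m\in\R^n$ and vectors $v_1,\dots,v_m\in\R^r$ satisfy (\ref{basic}) and
$$r\leq\theta n,\qquad |v_i|^2\leq\theta,\qquad
\Big\|\sum_iv_iv_i^T\Big\|\leq3n .$$
Then $|\beta-k|<n^{2\delta-1/2}$ for some odd integer $k$.
\end{proposition}

Here $\|\cdot\|$ is the operator norm, and $\|\cdot\|_F$ will be the Frobenius norm.
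For a square matrix $T$ we write $T^\circ$ for $T$ with its diagonal replaced by
zeros, and $T_i$ for its $i$th row.

\medskip

{\em Proof}. Suppose that $\gamma=|\beta-k|\geq n^{2\delta-1/2}$ for the nearest odd
$k$. We apply Lemma \ref{entropy} twice, both times with $\eta=\delta/2$. Thus
$L=\lceil40n/\delta\rceil$ does not depend on $\theta$. We take $\theta$ small in
terms of $\delta$, and then $n$ large.

\medskip

{\em Step 1}. We claim that
\begin{equation}
\label{large}
\sum_{i,j\in\Omega}t_{ij}^2>n^{2+\delta}\qquad
\mbox{whenever }|\Omega|\geq n^{2-\delta}.
\end{equation}
Otherwise $\sum_{i,j\in\Omega}\Delta_{ij}^2\leq2n^{2+\delta}$ for some such
$\Omega$. Take $Z_i^\ell=\psi_i^\ell-1$ and $h=\gamma/2$. By (\ref{variance}), the
average in condition a) of Lemma \ref{entropy} is $O(n^{3\delta-1})$, while
$h^2\geq n^{4\delta-1}/4$. So a) holds. The difference in b) has absolute value
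$|e(\gamma)-1|\geq2\gamma=4h$. This contradicts the lemma and proves (\ref{large}).

\medskip

{\em Step 2}. By (\ref{large}), fewer than $n^{2-\delta}$ of the $v_i$ are zero. We
discard them, so now $m\geq n^2/6$. Next we apply the symmetric form of Sinkhorn
scaling \cite{Sin}. The function
$\frac12\sum_{i,j}t_{ij}^2y_iy_j-\sum_i\log y_i$ attains its minimum on the open
positive orthant, because all $t_{ii}>0$. At the minimum
$\sum_jt_{ij}^2y_iy_j=1$ for each $i$. Put $\lambda_i=y_i^{-1/2}$,
$u_i=v_i/\lambda_i$ and $p_{ij}=(u_i,u_j)$. Then
$$t_{ij}=\lambda_i\lambda_jp_{ij},\qquad\sum_jp_{ij}^2=1 .$$

On the set of indices with $\lambda_i^4\leq n^\delta$ the sum in (\ref{large}) is at
most $n^{2+\delta}$. So this set has fewer than $n^{2-\delta}$ elements. Further,
$$\sum_i|u_i|^2\leq\sqrt r\,\Big\|\sum_iu_iu_i^T\Big\|_F=\sqrt{rm},$$
so at most $3\theta^{1/4}m$ indices have $|u_i|^4>\sqrt\theta/n$. Therefore the set
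$$J=\{i\mid\lambda_i^4>n^\delta,\ |u_i|^4\leq\sqrt\theta/n\}$$
misses at most $4\theta^{1/4}m$ indices.

\medskip

{\em Step 3}. Let $W=((x_i,x_j)p_{ij})_{i,j\in J}$ be the Gram matrix of the vectors
$x_i\otimes u_i$. We show that it is close to a matrix of small operator norm. Put
$$A=\sum_{i\in J}x_ix_i^T\otimes u_iu_i^T,\qquad U=\sum_{i\in J}u_iu_i^T,\qquad
A_0=\frac1n\,I_n\otimes U .$$
The matrices $A$ and $W$ have the same nonzero eigenvalues. We have
$\|U\|_F^2\leq m$ and $\|A_0\|\leq3n^{-\delta/2}$. Both ${\rm tr}(AA_0)$ and
$\|A_0\|_F^2$ equal $\|U\|_F^2/n$. By (\ref{basic}), $(x_i,x_j)^2\leq(1+\theta)/n$
for $i\neq j$. Hence
$$\|A-A_0\|_F^2=\|W\|_F^2-\frac{\|U\|_F^2}n
\leq\sum_{i\in J}|u_i|^4+\frac{\theta\|U\|_F^2}{n}\leq\frac{2\sqrt\theta\,m}n .$$
Let $T$ be obtained from $W$ by replacing all eigenvalues greater than
$6n^{-\delta/2}$ with zero. The Hoffman--Wielandt inequality bounds the Euclidean
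distance between the ordered spectra of $A$ and $A_0$ by $\|A-A_0\|_F$. So
$$\|T-W\|_F^2\leq 8\sqrt\theta\,m/n .$$
Also $\|T^\circ\|\leq6n^{-\delta/2}$, since both $T$ and its diagonal have their
eigenvalues in $[0,6n^{-\delta/2}]$.

Call $i\in J$ {\em good} if $|T_i-W_i|\leq1/(10\sqrt n)$ and
$\sum_{j\notin J}p_{ij}^2\leq1/5$. These conditions fail for at most
$800\sqrt\theta\,m$ and $20\theta^{1/4}m$ indices respectively. So at least $m/2$
indices are good. Since $W_{ij}^2=(1-t_{ij})p_{ij}^2/\beta^2$ for $i\neq j$, a good
index satisfies
\begin{equation}
\label{good}
\frac{0.8}{\sqrt n}\leq|W_i^\circ|\leq\frac{1.1}{\sqrt n},\qquad
|T_i^\circ|\leq\frac{1.2}{\sqrt n},\qquad (T_i^\circ,W_i^\circ)\geq\frac1{2n}.
\end{equation}
It also satisfies
$\frac45\lambda_i^2\leq\sum_{j\in J}t_{ij}^2/\lambda_j^2\leq3n\theta$, so
$1\leq\lambda_i\leq\sqrt n$. By the pigeonhole principle there are $\lambda\geq1$
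and a set $\Omega$ of good indices with
$$|\Omega|\geq\delta n^2/60,\qquad
\lambda\leq\lambda_i\leq\lambda n^{\delta/8}\quad(i\in\Omega).$$

\medskip

{\em Step 4}. We apply Lemma \ref{entropy} to this $\Omega$, with
$b_{ij}=T_{ij}^\circ/\lambda_j$ for $j\in J$ and $h=\lambda/(8\sqrt n)$.
By (\ref{good}), $\sum_j|b_{ij}|\leq1.2\sqrt n$. For $i\in\Omega$ we have
$\sum_{j\in J}\Delta_{ij}^2/\lambda_j^2\leq\lambda_i^2+1\leq2\lambda^2n^{\delta/4}$.
So for $\ell\leq L$ inequality (\ref{variance}) gives
$$\frac1{|\Omega|}\sum_{i\in\Omega}\E|Z_i^\ell|^2
\leq\frac{\|T^\circ\|^2}{|\Omega|}\sum_{j\in J}\frac{\E|\psi_j^\ell-1|^2}{\lambda_j^2}
\leq\frac{72\pi^2L\lambda^2n^{-3\delta/4}}{|\Omega|}=O(n^{-3\delta/4})\,h^2 .$$
Thus a) holds.

To check b), condition on $i_L=i$ and $\varepsilon_L=\varepsilon$. By
(\ref{delta}), for $j\in J\setminus\{i\}$ we have
$$\frac{e(\varepsilon\Delta_{ij})-1}{\lambda_j}
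=\sqrt{-1}\,\varepsilon\,\frac{\pi\beta\lambda_i}2\,W_{ij}\,(1+O(\theta)),$$
with an absolute implied constant. Since
$\psi_j^L-\psi_j^{L-1}=\psi_j^{L-1}(e(\varepsilon\Delta_{ij})-1)$, we get
$$|Z_i^L-Z_i^{L-1}|=\frac{\pi\beta\lambda_i}2\left|(T_i^\circ,W_i^\circ)+R\right|,$$
where
$$|R|^2\leq|T_i^\circ|^2\sum_j(W_{ij}^\circ)^2
\left(|\psi_j^{L-1}-1|+O(\theta)\right)^2 .$$
Each column of $\Delta$ has sum of squares at most $3n\theta+1$. So (\ref{variance})
and (\ref{good}) give $\E|R|^2\leq C\theta/n^2$, where $C$ depends only on $\delta$.
For small $\theta$ it follows that $|R|\leq1/(10n)$ with probability at least $1/2$.
In that case $|Z_i^L-Z_i^{L-1}|\geq0.2\pi\lambda/\sqrt n>4h$. So b) holds too,
which is a contradiction.
$\Box$

\medskip

{\em Proof of Theorem \ref{main}}. We may assume that $\delta<1/4$. Take $\theta$
from Proposition \ref{odd} for $\delta/3$, and consider a formula of excess
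$r\leq\theta n/8$. The diagonal entries $1-w_iM$ of $I-E$ are nonnegative and have
sum $r$. So at least $N/2$ indices satisfy $1-w_iM\leq2r/N$, and for them
$w_i\geq1/(2M)$. By Lemma \ref{defect} these indices have
$|v_i|^2\leq8r/n\leq\theta$, and the sum of $v_iv_i^T$ over them has norm at most
$4M/n\leq3n$. Proposition \ref{odd} gives an odd $k$ with
$$|n-k^2|\leq3n^{2\delta/3}+2<n^\delta,$$
contrary to the hypothesis. This proves a) and b) with $c=\theta/8$.

A power of $4$ is at distance at least $2\sqrt n-1$ from the odd squares, and
Section \ref{formulas} gives formulas of excess $n/2$. The last assertion follows.
$\Box$

\section{Orthogonal arrays}

In this section we treat equal weights on the cube. Here the sums $\sqrt n\,S_L$
are integer vectors and all the $v_i$ have the same length, which allows an
explicit constant.

\begin{theorem}
\label{array}
For all sufficiently large $n$, a binary orthogonal array of strength $4$ with
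$n-1$ factors has more than $\binom n2+n/6$ rows.
\end{theorem}

{\em Proof}. We use Sections \ref{formulas} and \ref{sums} with $\beta=\sqrt n$,
$w_i=1/N$ and $\Omega=\{1,\dots,N\}$. Suppose that $\tau=2r/n\leq1/3$.
Lemma \ref{defect} gives
$$t_{ii}=\tau,\qquad |t_{ij}|\leq\tau,\qquad\sum_jt_{ij}^2=2N\tau/n .$$

First we show that $r\geq\sqrt n/4$. The numbers $z_{ij}=n(x_i,x_j)$ are integers,
and $|z_{ij}^2-n|\leq2r$ for $i\neq j$. If $r<\sqrt n/4$, then all these $|z_{ij}|$
have a common value $z$. The projection $I-E$ is then a combination of $I$ and
${\bf 1}{\bf 1}^T$. It fixes ${\bf 1}$ and has rank $r<N-1$, so it equals
${\bf 1}{\bf 1}^T/N$. Hence $z^2=n-2$. The matrix $(z_{ij})$ is singular, so $-n/z$
is a rational eigenvalue of the integer matrix $(z_{ij}/z)^\circ$. Thus $z$ divides
$z^2+2$, and $n\leq6$.

Let $W=((x_i,x_j)t_{ij})$. Its rank is at most $nr$. Let $\Pi$ be the orthogonal
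projection onto its range, and put $d_i=\Pi_{ii}$. From $\Pi W=W$ and $\Pi^2=\Pi$
we obtain $d_i>0$ and
$$(\Pi_i^\circ,W_i^\circ)=\tau(1-d_i),\qquad|\Pi_i^\circ|^2=d_i(1-d_i).$$
Put $s_i=d_i/\tau$ and
$$e_i=\frac{|W_i^\circ|^2}{\tau}=\frac1{n\tau}\sum_{j\neq i}t_{ij}^2(1-t_{ij}).$$
The average of the $s_i$ is at most $n^2/(2N)=1+o(1)$. Each $e_i$ is at least $1/2$.
Since $(t_{ij})$ is positive semidefinite, $\sum_{i,j}t_{ij}^3\geq0$. So the average
of the $e_i$ is at most $2N/n^2+\tau^2/n\leq1$.

Let $a_i\geq0$ be the cosine of the angle between $\Pi_i^\circ$ and $W_i^\circ$,
with $a_i=0$ if $d_i=1$. Then
\begin{equation}
\label{cos}
a_i^2e_i=\frac{1-d_i}{s_i}.
\end{equation}
If $s_i<3$, then $s_i(3-s_i)^2\leq4$, and so $a_i^2e_i\geq(3-s_i)^3/12$. The
inequality between the arithmetic and geometric means of $\sqrt{3/2}\,a_i$,
$\sqrt{3/2}\,a_i$ and $e_i$ gives
$$\sqrt6\,a_i+e_i\geq\tfrac32(3-s_i).$$
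This is trivially true for $s_i\geq3$. Hence the average of the $a_i$ is at least
$\sqrt{2/3}-o(1)$.

Put $Y_{ij}=\sin(\pi\Delta_{ij})/\pi$. For $i\neq j$ we have
$2/3\leq g_{ij}^2\leq4/3$. By (\ref{delta}), $\Delta_{ij}$ is $\sqrt n\,W_{ij}$ times
a factor in $[0.4,0.675]$. Also $|\Delta_{ij}|\leq0.184$, so $Y_{ij}$ is
$\Delta_{ij}$ times a factor in $[0.94,1]$. The product of the two factors lies in
$[0.376,0.675]$. Therefore the angle between $Y_i^\circ$ and $W_i^\circ$ is at most
$\arcsin0.29$. Put
$$f(a)=0.95a-0.29\sqrt{1-a^2},\qquad B_i=\pi|\Pi_i^\circ||\Delta_i^\circ| .$$
Adding the two angles we get, whenever $f(a_i)>0$,
\begin{equation}
\label{angle}
\pi(\Pi_i^\circ,Y_i^\circ)\geq0.94f(a_i)B_i .
\end{equation}
For such $i$ we have $a_i>0.29$, so $1-d_i\geq0.11$ by (\ref{cos}). Consequently
$$B_i\geq0.4\pi\sqrt n\,(\Pi_i^\circ,W_i^\circ)\geq\tau\sqrt n/10 .$$
The function $f$ is convex and increasing on $[0,1]$. So the average of
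$0.94f(a_i)$ exceeds $0.57$ for large $n$.

Next let $\kappa_j=N^{-1}\sum_i\cos(\pi\Delta_{ij})$, so that
$\E\psi_j^L=\kappa_j^L$, and let $\kappa=\min_j\kappa_j$. For large $n$ we have
$$1-\kappa\leq\frac{\pi^2}{2N}\left(1+\frac{2N\tau/n}{(1+\sqrt{2/3})^2}\right)
\leq\frac{3\tau}n .$$

Fix $L$ with $1\leq L\leq5n$. Put $h=\tau\sqrt n/\log n$ and
$$Z_i^\ell=\sum_j\Pi_{ij}^\circ\,(\kappa/\kappa_j)^{L-1}(\psi_j^\ell-1),
\qquad\ell=L-1,\,L .$$
Since $\|\Pi^\circ\|\leq1$, inequality (\ref{variance}) shows that the average of
$\E|Z_i^\ell|^2$ is $O(\tau)$. So for an independent uniform $i$ the event
$|Z_i^\ell|\geq h$ has probability $O(\log^2n/r)$.

Now condition on $i_L=i$, where $f(a_i)>0$, and put $D=Z_i^L-Z_i^{L-1}$. Then
$|D|\leq B_i$ and
$$\E\,{\rm Im}(\varepsilon_LD)=\kappa^{L-1}\pi(\Pi_i^\circ,Y_i^\circ).$$
By (\ref{angle}), $\Prob(|D|\geq2h)\geq0.94f(a_i)\kappa^{L-1}-20/\log n$. For the
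other $i$ this inequality is trivial. We average over $i$ and use the independence
of $i_L$ and $S_{L-1}$. It follows that $|Z_{i_L}^L|\geq h$ with probability at
least $0.57\kappa^{L-1}-o(1)$. Since
$H(S_{L-1})=H(S_L\mid i_L,\varepsilon_L)$, inequality (\ref{test}) gives
$$H(S_L)-H(S_{L-1})\geq\Inf(i_L;S_L)\geq0.57\kappa^{L-1}\log r-o(\log n),$$
uniformly in $L$.

On the other hand, each coordinate of $\sqrt n\,S_{5n}$ is a simple random walk of
length $5n$, whose entropy is $\frac12\log n+O(1)$. Summing over $L$ we obtain
$$0.57\,\log r\sum_{L=1}^{5n}\kappa^{L-1}\leq\left(\frac12+o(1)\right)n\log n .$$
If $r\geq n^{0.95}$, we use $\kappa\geq1-1/n$. The sum is then at least $0.99n$, and
the left side exceeds $0.53\,n\log n$. If $\sqrt n/4\leq r<n^{0.95}$, then
$\kappa^{5n}=1-o(1)$, and the left side exceeds $n\log n$. Both cases are impossible.
$\Box$

\medskip

\noindent
{\bf Remarks.}
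(1) A binary array of strength $5$ with $n$ factors splits, according to its first
entry, into two arrays of strength $4$. So for large $n$ it has more than
$n^2-2n/3$ rows. Rao's bound is $n^2-n+2$, and the Kerdock code has $n^2$ rows. \\
(2) Theorem \ref{main} applies also to cubature formulas of degree $4$ on $S^{n-1}$
with positive weights, which need not be antipodal. For such a formula,
$\sum_iw_i((x_i,y)+s/\sqrt{n+2})^4$ becomes a multiple of $(|y|^2+s^2)^2$ after
adding a positive multiple of $s^4$. So there are at least $N(n+1)-1$ nodes. This is
at least $n(n+3)/2+cn$ whenever $n+1$ satisfies the hypothesis of the theorem. \\
(3) The Kerdock formulas have $r=n/2$, and they contain orthogonal vectors. For
equal weights, (\ref{basic}) forbids orthogonal vectors as soon as $r<n/2$. It is
natural to ask whether $n/2$ is the least possible excess for large $n=4^a$. Our
estimates lose too much when $t_{ij}$ is close to $1$, and we leave this open.

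\end{document}
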